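\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Fractional Riesz transforms on exterior domains: the full range and a characterization of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12.5cm}\small
\noindent{\bf Abstract}. On an exterior $C^1$ domain in $\rn$, $n\ge2$, we find all $s>0$ and $1<p<\infty$ for which the homogeneous Sobolev norms of the Dirichlet Laplacian and of the Euclidean Laplacian are equivalent on test functions. The range includes the planar endpoint $s=2/p$, as conjectured by Jiang, Shen, Yang and Zhang. For certain orders $s>2$, the equivalence holds if and only if the obstacle is not an ellipsoid. On exterior Lipschitz domains, we give a necessary and sufficient condition for the boundedness of the fractional Riesz transform, and we prove the reverse inequality for all $s$ and $p$.
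\end{minipage}
\end{center}
\tableofcontents

\section{Introduction}

This paper compares the fractional powers of the Dirichlet Laplacian outside an obstacle with those of the Laplacian on $\rn$, $n\ge2$. By an exterior Lipschitz ($C^1$) domain we mean a connected set $\Omega=\rn\setminus\overline U$, where $U$ is a nonempty bounded open set which, near each boundary point, is the region on one side of a Lipschitz ($C^1$) graph. The obstacle $\Omega^c=\overline U$ may be disconnected. We write
$$L:=-\Delta_\Omega,\qquad D^s:=(-\Delta)^{s/2},\qquad \rho(x):=\dist(x,\Omega^c),$$
where $\Delta_\Omega$ is the Dirichlet Laplacian on $L^p(\Omega)$, $1<p<\infty$. Functions on $\Omega$ are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\rn)$. The closure of $C_c^\infty(\Omega)$ in the Bessel potential space $H^{s,p}(\rn)$ is denoted by $H^{s,p}_0(\Omega)$. As $\Omega$ is Lipschitz, it consists of all elements of $H^{s,p}(\rn)$ supported in $\overline\Omega$.

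\subsection{Equivalence of Sobolev norms}

The question is for which $s$ and $p$ it holds that
\begin{equation}\label{equiv}
\|D^sf\|_p\sim\|L^{s/2}f\|_p,\qquad\forall\,f\in C_c^\infty(\Omega).
\end{equation}
For $s=1$ this is a question about the Riesz transform. Hassell and Sikora \cite{HS09} treated the radial model, and exterior Lipschitz domains were studied by Jiang and Lin \cite{JL24}, Jiang and Yang \cite{JY25} and He \cite{He26}. Fractional orders were considered by Killip, Visan and Zhang \cite{KVZ16} for smooth convex obstacles and $n\ge3$. Jiang, Shen, Yang and Zhang \cite[Theorem 1.5]{JSYZ} extended their result as follows.

\medskip
\noindent{\bf Theorem A.} {\it If $\Omega\subset\rn$, $n\ge2$, is an exterior $C^{1,\mathrm{Dini}}$ domain, then \eqref{equiv} holds for $1<p<\infty$ and $0<s<\min\{n/p,1+1/p\}$.}
\medskip

They conjectured in \cite[Remark 1.6(ii)]{JSYZ} that \eqref{equiv} remains true for $n=2$ and $s=2/p$. Let us call a pair $(s,p)$ \emph{admissible} if
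$$s<n/p\quad\text{when }n\ge3,\qquad\qquad s\le 2/p\quad\text{when }n=2.$$
Our first result removes the Dini condition, proves the conjecture, and decides \eqref{equiv} for every order.

\begin{thm}\label{main-C1}
Let $\Omega\subset\rn$, $n\ge2$, be an exterior $C^1$ domain, and let $1<p<\infty$. Write $s>0$ as $s=2k+\sigma$, with an integer $k\ge0$ and $0\le\sigma<2$. Then \eqref{equiv} holds, except in the following cases, in which it fails:
\begin{itemize}
\item[(a)] $\sigma=1+1/p$;
\item[(b)] $\sigma<1+1/p$, the pair $(\sigma,p)$ is not admissible, and either $k=0$ or $\Omega^c$ is a solid ellipsoid.
\end{itemize}
\end{thm}

For example, if $n=p=2$ and $3<s<7/2$, then \eqref{equiv} holds exactly when $\partial\Omega$ is not an ellipse.

\begin{rem}\rm
In \cite[Remark 1.6(i)]{JSYZ} the equivalence is said to fail for all $s\ge1+1/p$. This is true of the estimate $(R_{s,p})$ below, which concerns the whole domain of $L^{s/2}$. It is not true on $C_c^\infty(\Omega)$: already for $s=2$ the two sides of \eqref{equiv} are equal.
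\end{rem}

\subsection{Fractional Riesz transforms on Lipschitz domains}

The fractional Riesz transform $D^sL^{-s/2}$ is said to be bounded on $L^p$ if
\begin{equation}\tag{$R_{s,p}$}
\Dom(L^{s/2})\subset H^{s,p}(\rn)\quad\text{and}\quad\|D^sf\|_p\ls\|L^{s/2}f\|_p,\quad\forall\,f\in\Dom(L^{s/2}).
\end{equation}
Let $h$ be the \emph{harmonic profile} of $\Omega$, that is, the positive harmonic function in $\Omega$ vanishing continuously on $\partial\Omega$. It is unique up to a constant factor. Put $H(x,r):=\sup_{B(x,r)}h$ and consider the condition
\begin{equation}\tag{$RH_{s,p}$}
\int_{B(\xi,r)\cap\Omega}\Big(\frac{h}{\rho^s}\Big)^p\,dx\ls r^{n-sp}H(\xi,r)^p,\qquad\forall\,\xi\in\partial\Omega,\ 0<r\le1.
\end{equation}
Let $s_\Omega(p)$ be the supremum of those $s>0$ for which it holds.

\begin{thm}\label{main-riesz}
Let $\Omega\subset\rn$, $n\ge2$, be an exterior Lipschitz domain, $1<p<\infty$ and $s>0$.
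\begin{itemize}
\item[(i)] $H_0^{s,p}(\Omega)\subset\Dom(L^{s/2})$, and $\|L^{s/2}f\|_p\ls\|D^sf\|_p$ for all $f\in H_0^{s,p}(\Omega)$.
\item[(ii)] $\Dom(L^{s/2})=H_0^{s,p}(\Omega)$ if and only if $s<s_\Omega(p)$.
\item[(iii)] $(R_{s,p})$ holds if and only if $s<s_\Omega(p)$ and $(s,p)$ is admissible.
\end{itemize}
\end{thm}

\begin{prop}\label{exponent}
Every exterior Lipschitz domain satisfies $s_\Omega(p)\le1+1/p$. Equality holds if $p\le2$ or if $\Omega$ is $C^1$. For $p>2$ one has $s_\Omega(p)>3/p$, and if $n\ge3$, then $3/p$ is the infimum over all exterior Lipschitz domains.
\end{prop}

These two statements immediately give the following.

\begin{cor}
Let $\Omega$ be an exterior Lipschitz domain, and assume that $n\le3$, or $p\le2$, or $\Omega$ is $C^1$. Then $(R_{s,p})$ holds if and only if $s<1+1/p$ and $(s,p)$ is admissible. In particular, if $n=2$, then $(R_{2/p,p})$ and \eqref{equiv} with $s=2/p$ hold for all $1<p<\infty$.
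\end{cor}

By Proposition \ref{exponent}, Theorem \ref{main-C1} is a special case of the next result.

\begin{thm}\label{main-lip}
Let $\Omega$ be an exterior Lipschitz domain, $1<p<\infty$, and $s=2k+\sigma$ as in Theorem \ref{main-C1}.
\begin{itemize}
\item[(i)] If $\sigma=0$ or $\sigma>1+1/p$, then \eqref{equiv} holds.
\item[(ii)] If $\sigma=1+1/p$ or $s=s_\Omega(p)$, then \eqref{equiv} fails.
\item[(iii)] If $0<\sigma<s_\Omega(p)$, then \eqref{equiv} holds if and only if either $(\sigma,p)$ is admissible, or $k\ge1$ and $\Omega^c$ is not a solid ellipsoid.
\end{itemize}
\end{thm}

Apart from $s=s_\Omega(p)$, we do not decide \eqref{equiv} when $s_\Omega(p)\le\sigma<1+1/p$. This interval is empty unless $p>2$ and $\Omega$ is not $C^1$. There is no such gap for $(R_{s,p})$.

Ellipsoids enter through an overdetermined problem.

\begin{thm}\label{ellipsoid}
Let $\Omega$ be an exterior Lipschitz domain. There exists $v\in C^1(\rn)$ with
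$$\Delta v=h\ \text{ in }\rn,\qquad v=0\ \text{ on }\Omega^c,\qquad\nabla v(x)=o(|x|^2)\ \text{ as }|x|\to\infty,$$
if and only if $\Omega^c$ is a solid ellipsoid.
\end{thm}

The plan of controlling the difference of two heat kernels by Hardy inequalities is that of \cite{KVZ16,JSYZ}. We apply it directly to the positive operator $L^{s/2}-D^s$ (for its sign, compare \cite{MN14}), and we gain a logarithm at infinity, which gives the planar endpoint. For $s=1$, the reverse inequality and criteria of reverse H\"older type are due to Jiang and Lin \cite{JL24}, following Shen \cite{Sh05} for bounded domains. In that case the role of $h$ as the obstruction for large $p$ is described in \cite{JY25}. The local ranges in Proposition \ref{exponent} correspond to those of Jerison and Kenig \cite{JK95} for the Poisson problem. A condition similar to $(RH_{s,p})$ was used by Ma and Yang \cite{MY26} for the restricted fractional Laplacian. Theorem \ref{ellipsoid} is an analogue of the Dive--Nikliborc converse of Newton's theorem \cite{Di31,Ni32}, and the comparison with a touching ellipsoid is borrowed from that subject; see \cite{DF86,KM08}.

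In Section \ref{s2} we estimate $L^{s/2}-D^s$. Section \ref{s3} contains the Hardy inequalities and the proof of Proposition \ref{exponent}. Theorems \ref{main-riesz}, \ref{ellipsoid} and \ref{main-lip} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively.

Implicit constants may depend on $\Omega$, $s$ and $p$. We write $M$ for the Hardy--Littlewood maximal operator, $p'$ for the conjugate exponent, and $\wedge$, $\vee$ for minimum and maximum. All statements are invariant under similarities, so outside Section \ref{s5} we assume $0\in U$ and $\Omega^c\subset B(0,1)$. We set $A_0:=B(0,2)$ and $A_j:=\{2^j\le|x|<2^{j+1}\}$ for $j\ge1$. For the order $s$ under consideration,
$$\gamma:=s-n/p,\qquad w_j:=\rho^s\log^j(e+\rho).$$

\section{Heat kernels and fractional powers}\label{s2}

\subsection{Known estimates}

The profile $h$ is locally H\"older continuous on $\rn$ and lies in $W^{1,2}_{\rm loc}(\rn)$, and $\omega:=\Delta h$ is a positive measure with support $\partial\Omega$. For $|x|\ge2$ we have $h(x)\sim\Lambda(|x|)$, where
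$$\Lambda(r):=1\quad(n\ge3),\qquad\Lambda(r):=\log(e+r)\quad(n=2).$$
A harmonic function in $\Omega$ which vanishes continuously on $\partial\Omega$ and is $o(|x|)$ is a multiple of $h$. This follows from its expansion at infinity and the maximum principle.

Let $x\in\overline\Omega$ and $r>0$. The ball $B(x,r)$ contains a ball of radius $cr$ on which $\rho\ge cr$. By the Harnack inequality and the Carleson estimate \cite{JK82},
\begin{equation}\label{doubling}
H(x,2r)\ls H(x,r),\qquad h(y)\sim H(x,r)\ \text{ if }|y-x|\ls r\ls\rho(y).
\end{equation}
In particular, the bound $r\le1$ in $(RH_{s,p})$ may be replaced by any other fixed bound.

Let $p(t,x,y)$ and $p_\Omega(t,x,y)$ be the heat kernels of $\rn$ and $\Omega$, the latter being zero off $\Omega\times\Omega$. Since $\Omega$ is an unbounded uniform domain, the estimates of Gyrya and Saloff-Coste \cite[Theorem 4.17 and Corollary 5.10]{GS11} give
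\begin{equation}\label{heat}
p_\Omega(r^2,x,y)\sim r^{-n}\frac{h(x)}{H(x,r)}\frac{h(y)}{H(y,r)}e^{-c|x-y|^2/r^2},\qquad x,y\in\Omega,\ r>0,
\end{equation}
with different constants $c$ in the upper and lower bounds. Thus $P_r:=e^{-r^2L}$ satisfies, for any fixed $C$,
\begin{equation}\label{Pr}
P_r|g|(x)\ls\frac{h(x)}{H(x,r)}\inf_{B(x,Cr)}Mg.
\end{equation}

The semigroup $e^{-tL}$ is bounded and analytic on $L^p(\Omega)$, and tends strongly to zero as $t\to\infty$. We use the standard consequences (see \cite{Ha06}). For $0<a<1$, the operator $L^a$ has dense range, $\|L^af\|_p\ls\|f\|_p^{1-a}\|Lf\|_p^a$, $\|f-e^{-tL}f\|_p\ls t^a\|L^af\|_p$, and $(\varepsilon+L)^{-a}L^af\to f$ as $\varepsilon\to0$. Also, for $0<s<2$, a function $f$ lies in $\Dom(L^{s/2})$ if and only if the limit
\begin{equation}\label{bochner}
L^{s/2}f=\lim_{\varepsilon\to0}c_s\int_\varepsilon^\infty(f-e^{-tL}f)\,\frac{dt}{t^{1+s/2}},\qquad c_s:=\frac{s/2}{\Gamma(1-s/2)},
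\end{equation}
exists in $L^p$; see \cite{BBW68}. The same holds for $D^s$ and $H^{s,p}(\rn)$.

\subsection{The difference of the fractional powers}

For $0<s<2$, let $T=T_s$ be the operator with the nonnegative symmetric kernel
$$T(x,y):=c_s\int_0^\infty[p(t,x,y)-p_\Omega(t,x,y)]\,\frac{dt}{t^{1+s/2}}.$$
Put $d(y):=\dist(y,\partial\Omega)$, and let $\kappa:=1$ if $n=2$ and $\kappa:=2$ if $n\ge3$.

\begin{lem}\label{difference}
Let $0<s<2$ and $1<p<\infty$.
\begin{itemize}
\item[(i)] If at least one of $x,y$ lies in $\Omega$, then $T(x,y)\ls(|x-y|+d(y))^{-n-s}$. This holds for every open set $\Omega$, with a constant depending only on $n$ and $s$.
\item[(ii)] For functions $f$ on $\Omega$, $\|Tf\|_p\ls\|f/w_\kappa\|_p$.
\item[(iii)] Let $f,\,f/w_\kappa\in L^p(\Omega)$. Then $f\in\Dom(L^{s/2})$ if and only if $f\in H^{s,p}(\rn)$, and in that case $L^{s/2}f=D^sf+Tf$ on $\rn$.
\end{itemize}
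\end{lem}

\begin{proof}
(i) Dropping $p_\Omega$ gives $T(x,y)\ls|x-y|^{-n-s}$. This suffices if only one of the points is in $\Omega$. Let $x,y\in\Omega$, let $X$ be the Brownian motion generated by $\Delta$, and let $\tau$ be its hitting time of $\Omega^c$. Hunt's formula $p-p_\Omega=\mathbb E_x[p(t-\tau,X_\tau,y);\tau<t]$ yields
\begin{align}\label{hunt}
T(x,y)&=c_s\,\mathbb E_x\Big[\int_0^\infty\frac{p(u,X_\tau,y)}{(u+\tau)^{1+s/2}}\,du;\ \tau<\infty\Big]\\
&\ls\mathbb E_x\Big[|X_\tau-y|^{-n-s}\Big(1\wedge\frac{|X_\tau-y|^2}{\tau}\Big);\ \tau<\infty\Big].\notag
\end{align}
Here we used $(u+\tau)^{-1-s/2}\le u^{-s/2}(u^{-1}\wedge\tau^{-1})$ and $n+s>2$. Since $|X_\tau-y|\ge d(y)$, (i) follows.

(ii) By (i), $\int T(x,y)|\varphi(x)|\,dx\ls\rho(y)^{-s}M\varphi(y)$ for $y\in\Omega$. By duality this handles $f\one_{A_0}$. For $|y|\ge2$ we claim that
\begin{equation}\label{far}
T(x,y)\ls\frac{(|x|\vee|y|)^{-n-s}}{\log^\kappa(e+|x|\vee|y|)}\log^2\Big(e+\frac{|x|\vee|y|}{|x|\wedge|y|}\Big).
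\end{equation}
By symmetry we may assume $|x|\le|y|$. If $|x|\le1$, then \eqref{far} follows from (i). If $|x|>1$, then \eqref{hunt} gives
$$T(x,y)\ls|y|^{-n-s}\int_1^\infty\mathbb P_x(\tau\le\lambda|y|^2)\,\frac{d\lambda}{\lambda^2}.$$
We compare $\tau$ with the hitting time of the unit ball. For $n\ge3$,
$$\mathbb P_x(\tau<\infty)\le|x|^{2-n}\ls\frac{\log^2(e+|y|/|x|)}{\log^2(e+|y|)}.$$
For $n=2$ and $t=\lambda|y|^2$, with $K_0$ the modified Bessel function,
$$\mathbb P_x(\tau\le t)\le e\,\mathbb E_xe^{-\tau/t}\le e\frac{K_0(|x|/\sqrt t)}{K_0(1/\sqrt t)}\ls\frac{\log(e+\lambda)\log(e+|y|/|x|)}{\log(e+|y|)}.$$
This proves \eqref{far}. Hence, for $|y|\ge2$, $T(x,y)w_\kappa(y)$ is bounded by a multiple of
$$k(x,y):=|y|^s(|x|\vee|y|)^{-n-s}\log^2\Big(e+\frac{|x|\vee|y|}{|x|\wedge|y|}\Big).$$
This kernel is rotation invariant and homogeneous of degree $-n$, and $\int k(e_1,y)|y|^{-n/p}\,dy<\infty$. By Schur's test it is bounded on $L^p$.

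(iii) By (ii) and dominated convergence, the difference of the truncated integrals \eqref{bochner} for $L$ and for $-\Delta$ converges to $Tf$ in $L^p(\rn)$.
\end{proof}

\section{Hardy inequalities}\label{s3}

\subsection{Hardy inequality for $\Delta$}

\begin{prop}\label{hardy-free}
Let $0<s<2$ and $1<p<\infty$. Put $\theta:=1$ if $\gamma\in\{0,1\}$ and $\theta:=0$ otherwise. Then
$$\|f/w_\theta\|_p\ls\|D^sf\|_p,\qquad\forall\,f\in H_0^{s,p}(\Omega).$$
\end{prop}

\begin{proof}
We may assume $f\in C_c^\infty(\Omega)$. Let $g:=D^sf$. For any $\varphi\in C_c^\infty(U)$ we have $\int f\varphi=0$, so that
$$f(x)=c\int_\rn k(y)g(y)\,dy,\qquad k(y):=|x-y|^{s-n}-\int|z-y|^{s-n}\varphi(z)\,dz.$$

{\bf Case 1: $x\in\Omega\cap A_0$.} Let $r:=\rho(x)$. The set $U\cap B(x,2r)$ contains a ball of radius $cr$. Choose $\varphi$ supported in this ball, with $|\varphi|\ls r^{-n}$ and $\int\varphi q=q(x)$ for all affine $q$. By Taylor's formula, $|k(y)|\ls|x-y|^{s-n}(1\wedge r^2|x-y|^{-2})$. Since $0<s<2$,
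\begin{equation}\label{pointwise}
|f(x)|\ls\rho(x)^sM(D^sf)(x).
\end{equation}

{\bf Case 2: $|x|\ge2$.} Let $m:=-1$ if $\gamma<0$, and $m:=\lfloor\gamma\rfloor\in\{0,1\}$ otherwise. Fix $\varphi_\alpha\in C_c^\infty(U)$ with $\int z^\beta\varphi_\alpha=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le m$, and take $\varphi:=\sum_{|\alpha|\le m}x^\alpha\varphi_\alpha$. Taylor's formula at $z=0$ gives
$$|k(y)|\ls\begin{cases}|x|^{m+1}|y|^{s-n-m-1},&|y|>2|x|,\\ |x-y|^{s-n}+\one_{m\ge0}\,|x|^m(1+|y|)^{s-n-m},&|y|\le2|x|.\end{cases}$$
With $b_j:=\|Mg\|_{L^p(A_j)}$, H\"older's inequality shows that, for $i\ge1$,
$$\|f/\rho^s\|_{L^p(A_i)}\ls b_i+\sum_{j>i}2^{(j-i)(\gamma-m-1)}b_j+\one_{m\ge0}\sum_{j\le i+1}2^{(j-i)(\gamma-m)}b_j.$$
The first sum is bounded on $\ell^p$, because $\gamma<m+1$. So is the second if $\gamma>m$. If $\gamma=m\ge0$, the second sum divided by $i+1$ is bounded on $\ell^p$ by the discrete Hardy inequality.
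\end{proof}

\subsection{The critical exponent}

\begin{lem}\label{open}
For $s>0$, $(RH_{s,p})$ holds if and only if $s<s_\Omega(p)$.
\end{lem}

\begin{proof}
The condition clearly passes to smaller $s$. We show that it also passes to some larger $s$. Fix $\xi$ and $r\le1$, and put
$$d\mu:=(h/\rho^s)^p\one_\Omega\,dx,\qquad\Phi(t):=\int_{\{\rho<t\}}e^{-|x-\xi|/r}\,d\mu,\quad0<t\le r.$$
Let $\{\xi_i\}$ be a maximal $t$-separated subset of $\partial\Omega$. The balls $B(\xi_i,2t)$ cover $\{0<\rho<t\}$ with bounded overlap. By $(RH_{s,p})$ and \eqref{doubling},
$$\mu(B(\xi_i,2t))\ls t^{n-sp}H(\xi_i,t)^p\ls\mu\big(B(\xi_i,t)\cap\{\rho\ge ct\}\big).$$
Summing with the exponential weight, we get $\Phi(r)\ls r^{n-sp}H(\xi,r)^p$ and $\Phi(t)\le C[\Phi(t)-\Phi(ct)]$. Thus $\Phi(ct)\le(1-1/C)\Phi(t)$, and so $\Phi(t)\ls(t/r)^\delta\Phi(r)$ for some $\delta>0$. Summation over dyadic $t$ gives $(RH_{s',p})$ for all $s'<s+\delta/p$.
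\end{proof}

\begin{proof}[Proof of Proposition \ref{exponent}]
{\bf Step 1.} Choose $\eta_t\in C_c^\infty(\{\rho<t\})$ equal to $1$ near $\Omega^c$, with $|\Delta\eta_t|\ls t^{-2}$. Since $|\{0<\rho<t\}|\ls t$ for $t\le1$,
$$0<\omega(\partial\Omega)=\int h\,\Delta\eta_t\ls t^{s-1-1/p}\|h/\rho^s\|_{L^p(\{0<\rho<t\})}.$$
Letting $t\to0$, we conclude that
\begin{equation}\label{notLp}
h/\rho^{1+1/p}\notin L^p(\{0<\rho<1\}).
\end{equation}
Hence $s_\Omega(p)\le1+1/p$.

{\bf Step 2.} For $\xi\in\partial\Omega$ and $0<t\le r\le1$, let $S_t:=B(\xi,r)\cap\{0<\rho<t\}$, so that $|S_t|\ls tr^{n-1}$. Comparison with homogeneous harmonic functions in cones gives
\begin{equation}\label{decay}
\sup_{S_t}h\ls(t/r)^\beta H(\xi,r)
\end{equation}
for some $\beta>0$, and for every $\beta<1$ if $\Omega$ is $C^1$. This implies $(RH_{s,p})$ for $s<\beta+1/p$ and settles the $C^1$ case.

{\bf Step 3.} We claim that
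\begin{equation}\label{layer}
\int_{S_t}h^2\ls(t/r)^3r^nH(\xi,r)^2.
\end{equation}
This is a form of Dahlberg's theorem \cite{Da77}; we prove it by the translation method of Savar\'e \cite{Sa98}. By covering, we may assume that $\Omega=\{x_n>\psi(x')\}$ in $B(\xi,4r)$. Let $\eta\ge0$ be a cutoff equal to $1$ on $B(\xi,r)$ and supported in $B(\xi,2r)$, with $|\nabla\eta|\ls1/r$. Put $h_t:=h(\cdot-te_n)$. Testing $\Delta h=0$ with $\eta(h_t-h)\in W_0^{1,2}(\Omega)$, we obtain
\begin{align*}
\int\eta|\nabla(h_t-h)|^2&=\int[\eta(\cdot+te_n)-\eta]\,|\nabla h|^2+2\int(h_t-h)\nabla h\cdot\nabla\eta\\
&\ls\frac tr\int_{B(\xi,3r)}|\nabla h|^2\ls tr^{n-3}H(\xi,r)^2,
\end{align*}
by the Caccioppoli inequality. In the layer $0<x_n-\psi(x')<t$ we have $h_t=0$. The Poincar\'e inequality on vertical segments now gives \eqref{layer} with $B(\xi,cr)$ in place of $B(\xi,r)$, and another covering gives \eqref{layer}.

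For $p\le2$, H\"older's inequality and \eqref{layer} give $\int_{S_t}h^p\ls(t/r)^{1+p}r^nH(\xi,r)^p$. For $p>2$, \eqref{decay} and \eqref{layer} give the same bound with the exponent $3+\beta(p-2)$ in place of $1+p$. Summing over dyadic $t$, we find $s_\Omega(p)=1+1/p$ and $s_\Omega(p)>3/p$, respectively.

{\bf Step 4.} Let $n\ge3$, and let the obstacle be $\mathcal C\times\rr^{n-3}$ intersected with a ball about the origin, where $\mathcal C\subset\rr^3$ is a thin closed circular cone. By the boundary Harnack principle, $h$ is comparable near the origin to the positive homogeneous harmonic function of $\rr^3\setminus\mathcal C$ vanishing on $\partial\mathcal C$. If $\alpha$ is its degree, then $(RH_{s,p})$ forces $(s-\alpha)p<3$. Finally, $\alpha\to0$ as $\mathcal C$ shrinks to a half-line.
\end{proof}

\subsection{Hardy inequality for $\Delta_\Omega$}

\begin{prop}\label{hardy-dir}
Let $0<s<s_\Omega(p)$ and $f\in\Dom(L^{s/2})$. Then
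\begin{equation}\label{inhom}
\|f/\rho^s\|_p\ls\|f\|_p+\|L^{s/2}f\|_p.
\end{equation}
If in addition $(s,p)$ is admissible, then
\begin{equation}\label{hom}
\|f/w_1\|_p\ls\|L^{s/2}f\|_p.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} We first show that, for $0\le g\in L^p(\Omega)$,
\begin{equation}\label{small}
\Big\|\rho^{-s}\int_0^{1\vee\rho}r^sP_rg\,\frac{dr}r\Big\|_p\ls\|g\|_p.
\end{equation}
The part $r\le\rho(x)$ is bounded by $CMg(x)$. For the rest, fix $s<s'<s_\Omega(p)$. Where $\rho<1$, H\"older's inequality gives
$$\Big(\rho^{-s}\int_\rho^1r^sP_rg\,\frac{dr}r\Big)^p\ls\int_\rho^1\big[(r/\rho)^{s'}P_rg\big]^p\,\frac{dr}r.$$
For fixed $r$, let $\{\xi_i\}$ be a maximal $r$-separated subset of $\partial\Omega$. By \eqref{Pr} and $(RH_{s',p})$,
$$\int_{\{0<\rho<r\}}\big[(r/\rho)^{s'}P_rg\big]^p\,dx\ls\sum_ir^n\inf_{B(\xi_i,r)}(Mg)^p\ls\int_{\{cr\le\rho<r\}}(Mg)^p\,dx.$$
Integration against $dr/r$ proves \eqref{small}.

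{\bf Step 2.} With $g:=|(1+L)^{s/2}f|$ we have $|f|\ls\int_0^\infty e^{-r^2}r^sP_rg\,\frac{dr}r$. If $\rho(x)<1\le r$, then $P_rg(x)\ls h(x)\|g\|_p$ by \eqref{heat}. Since $h/\rho^s\in L^p(\{0<\rho<1\})$, this and \eqref{small} bound $f/\rho^s$ on $\{\rho<1\}$. On $\{\rho\ge1\}$ we have $|f|/\rho^s\le|f|$. This proves \eqref{inhom}.

{\bf Step 3.} Now let $g:=|L^{s/2}f|$, so that $|f|\ls\int_0^\infty r^sP_rg\,\frac{dr}r$, and put $b_j:=\|Mg\|_{L^p(A_j)}$. For $x\in A_i\cap\Omega$ and $r\ge1\vee\rho(x)$ we have $r\ge2^{i-1}$ and $H(x,r)\sim\Lambda(r)$. Hence \eqref{Pr} gives
$$\int_{1\vee\rho(x)}^\infty r^sP_rg(x)\,\frac{dr}r\ls h(x)\sum_{j\ge i}\frac{2^{j\gamma}b_j}{\Lambda(2^j)}.$$
Moreover, $\|h/w_1\|_{L^p(A_i\cap\Omega)}\ls2^{-i\gamma}\Lambda(2^i)/(i+1)$. In view of \eqref{small}, it remains to bound the $\ell^p$ norm of
$$\sum_{j\ge i}2^{(j-i)\gamma}\frac{\Lambda(2^i)}{(i+1)\Lambda(2^j)}\,b_j,\qquad i\ge0.$$
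For $\gamma<0$, use Young's inequality. For $\gamma=0$ and $n=2$, the sum is comparable to $\sum_{j\ge i}b_j/(j+1)$, and the dual of the discrete Hardy inequality applies.
\end{proof}

\section{Fractional Riesz transforms}\label{s4}

\begin{proof}[Proof of Theorem \ref{main-riesz}(i) and (ii)]
(i) For $0<s<2$, combine Lemma \ref{difference} with Proposition \ref{hardy-free}, noting that $\theta\le1\le\kappa$. For $s=2k+\sigma$ and $f\in C_c^\infty(\Omega)$ we have
\begin{equation}\label{shift}
L^{s/2}f=L^{\sigma/2}(-\Delta)^kf,\qquad D^sf=D^\sigma(-\Delta)^kf.
\end{equation}
The general case follows by density, since $L^{s/2}$ is closed.

(ii) If $s<s_\Omega(p)$, then \eqref{inhom} and Lemma \ref{difference}(iii) give $\Dom(L^{s/2})\subset H_0^{s,p}(\Omega)$.

Conversely, assume this inclusion; it is continuous by the closed graph theorem. Suppose first that $s<2$. For $\xi\in\partial\Omega$ and $r\le1$, let $f_{\xi,r}:=P_r\one_{B(\xi,r)\cap\Omega}$. By analyticity, and by the lower bound in \eqref{heat},
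\begin{equation}\label{test}
\|(1+L)^af_{\xi,r}\|_p\ls r^{n/p-2a}\quad(a\ge0),\qquad f_{\xi,r}\gtrsim\frac h{H(\xi,r)}\ \text{ on }B(\xi,r).
\end{equation}
Proposition \ref{hardy-free} applied to $f_{\xi,r}$ yields $(RH_{s,p})$. Thus $s<s_\Omega(p)$ by Lemma \ref{open}.

Finally, let $\phi\in C_c^\infty(\rn)$ equal $1$ near $\Omega^c$. Then $L(\phi h)\in C_c^\infty(\Omega)$, so $\phi h$ is in the domain of every power of $L$. But $\phi h\notin H_0^{1+1/p,p}(\Omega)$, by \eqref{notLp} and Proposition \ref{hardy-free}. This excludes $s\ge2$.
\end{proof}

The next lemma supplies the counterexamples at infinity. It elaborates on the cutoff examples in \cite[Section 7]{KVZ16}.

\begin{lem}\label{counter}
Let $0<\sigma<s_\Omega(p)$ with $(\sigma,p)$ not admissible, and let $k\ge0$. Suppose that a continuous function $v$ vanishes on $\Omega^c$, solves $\Delta^kv=h$ in $\rn$, and satisfies $|v(x)|\ls|x|^{2k}\Lambda(|x|)$ for large $x$. Then \eqref{equiv} fails for $s=2k+\sigma$.
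\end{lem}

\begin{proof}
Fix $\phi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For $R\ge2$, put $f_R:=\phi(\cdot/R)v$ and $u_R:=\Delta^kf_R$. Then $u_R=h$ on $B(0,R)$ and $u_R\in\Dom(L)$. Interior estimates for the polyharmonic function $v$ give
$$\|u_R\|_p\ls R^{n/p}\Lambda(R),\qquad\|Lu_R\|_p\ls R^{n/p-2}\Lambda(R).$$
Since $(\sigma,p)$ is not admissible, it follows that $\|L^{\sigma/2}u_R\|_p\ls R^{n/p-\sigma}\Lambda(R)\ls1$. Also $\|Lu_R\|_p\to0$, because $n/p\le\sigma<2$. Testing against the range of $L^{1-\sigma/2}$, which is dense in $L^{p'}(\Omega)$, we see that $L^{\sigma/2}u_R\to0$ weakly. By Mazur's lemma, there are convex combinations $F_j$ of the functions $f_R$ with $\|L^{\sigma/2}\Delta^kF_j\|_p\to0$.

By Theorem \ref{main-riesz}(ii), $u_R\in H_0^{\sigma,p}(\Omega)$, and therefore $f_R\in H_0^{s,p}(\Omega)$. If \eqref{equiv} held, it would extend to $H_0^{s,p}(\Omega)$ by Theorem \ref{main-riesz}(i), and we would get $\|D^\sigma\Delta^kF_j\|_p\to0$. This contradicts Proposition \ref{hardy-free}, since $\Delta^kF_j=h$ on $B(0,2)$.
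\end{proof}

\begin{proof}[Proof of Theorem \ref{main-riesz}(iii)]
If $s<s_\Omega(p)$ and $(s,p)$ is admissible, then Lemma \ref{difference} and \eqref{hom} give, for $f\in\Dom(L^{s/2})$,
$$\|D^sf\|_p\le\|L^{s/2}f\|_p+C\|f/w_1\|_p\ls\|L^{s/2}f\|_p.$$
Conversely, by (i), $(R_{s,p})$ implies both \eqref{equiv} and $\Dom(L^{s/2})=H_0^{s,p}(\Omega)$. So $s<s_\Omega(p)$ by (ii). Lemma \ref{counter}, with $k=0$ and $v=h$, shows that $(s,p)$ is admissible.
\end{proof}

\section{A characterization of ellipsoids}\label{s5}

In this section we normalize harmonic profiles so that, as $|x|\to\infty$, $h\to1$ if $n\ge3$ and $h=\log|x|+O(1)$ if $n=2$.

\subsection{Potentials of an ellipsoid}

Let $E:=\{x:\sum x_i^2/a_i^2\le1\}$. For $\tau\ge0$ put
$$N(x,\tau):=\sum_{i=1}^n\frac{x_i^2}{a_i^2+\tau}-1,\qquad\Pi(\tau):=\prod_{i=1}^n(a_i^2+\tau)^{-1/2}.$$
Let $\lambda(x):=0$ on $E$, and let $\lambda(x)>0$ be the root of $N(x,\cdot)$ off $E$. Define
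$$v_k(x):=\frac{c_E}{4^k(k!)^2}\int_0^{\lambda(x)}[\tau N(x,\tau)]^k\,\Pi(\tau)\,d\tau,\qquad k\ge0,$$
where $c_E:=(\int_0^\infty\Pi)^{-1}$ if $n\ge3$, and $c_E:=1/2$ if $n=2$. It is classical that $v_0$ is the normalized harmonic profile $h_E$ of $\rn\setminus E$; see \cite{KL14}. We have
\begin{equation}\label{vk}
\Delta v_k=v_{k-1}\ \text{ in }\rn\quad(k\ge1),\qquad|v_k(x)|\le|x|^{2k}h_E(x).
\end{equation}
The bound follows from $0\le\tau N\le|x|^2$. For the equation, note that $|\nabla_xN|^2=-4\partial_\tau N$ and $\Delta_xN=-4\Pi'/\Pi$. Hence
$$\Pi\,\Delta_xN^k=-4k\,\partial_\tau(N^{k-1}\Pi),$$
and off $E$ it suffices to differentiate under the integral and to integrate by parts in $\tau$. Endpoint terms occur only for $k=1$, and they cancel because $\nabla_xN\cdot\nabla\lambda=4$ at $\tau=\lambda$. The equation holds across $\partial E$, since $v_k$ and $\nabla v_k$ vanish there.

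Direct differentiation gives
\begin{equation}\label{ZE}
x_ih_E-2\partial_iv_1=c_E\,x_i\int_0^{\lambda(x)}\frac{a_i^2\,\Pi(\tau)}{a_i^2+\tau}\,d\tau=t_i(E)x_i+O(|x|^{1-n}),
\end{equation}
where
$$t_i(E):=c_E\int_0^\infty\frac{a_i^2\,\Pi(\tau)}{a_i^2+\tau}\,d\tau.$$
These numbers do not change when $E$ is dilated.

\begin{lem}\label{choose}
Let $t_1,\dots,t_n\in(0,1)$ have sum $n-2$ if $n\ge3$, and sum $1$ if $n=2$. Then there is an ellipsoid $E$ as above with $t_i(E)=t_i$ for all $i$.
\end{lem}

\begin{proof}
For $n=2$ one computes $t_i(E)=a_i/(a_1+a_2)$. For $n\ge3$, write $a_i^2=e^{u_i}$ and put
$$\Psi(u):=2\log\int_0^\infty\Pi(\tau)\,d\tau+\sum_it_iu_i.$$
Then $\partial_i\Psi=t_i-t_i(E)$, and $\Psi$ is unchanged when the same constant is added to all $u_i$. Given $u$, relabel so that $u_1\le\dots\le u_n$. Then
$$\int_0^\infty\Pi\le e^{-\frac12\sum_{i\ge4}u_i}\int_0^\infty\frac{d\tau}{\sqrt{\tau(e^{u_2}+\tau)(e^{u_3}+\tau)}}\ls(1+u_3-u_2)\,e^{-\frac12\sum_{i\ge3}u_i}.$$
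Since $\sum t_i=n-2$,
$$\sum_it_iu_i-\sum_{i\ge3}u_i=-t_1(u_2-u_1)-\sum_{i\ge3}(1-t_i)(u_i-u_2)\le-\delta(u_n-u_1),$$
where $\delta:=\min_i(t_i\wedge(1-t_i))>0$. So $\Psi(u)\to-\infty$ as $\max u_i-\min u_i\to\infty$. Thus $\Psi$ attains its maximum, and a maximum point gives $E$.
\end{proof}

\subsection{Proof of Theorem \ref{ellipsoid}}

If $\Omega^c=E$, take $v=v_1$. Conversely, let $v$ be as in the theorem. Taking its real part, we may assume it is real. Since $h$ is H\"older continuous, $v\in C^{2,\alpha}_{\rm loc}(\rn)$ for some $\alpha>0$. Hence $\nabla v$ and $\nabla^2v$ vanish on $\overline U=\Omega^c$.

{\bf Step 1.} Translate so that $\int y\,d\omega(y)=0$. Let $G$ be the fundamental solution of $-\Delta$. Then $h=c_0-G*\omega$, with $c_0=1$ if $n\ge3$. The potentials $G*(y_i\omega)$ are continuous, because $G*\omega$ is, and they are $O(|x|^{1-n})$. Define the vector field
$$Z:=xh-2\nabla v.$$
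It vanishes on $\Omega^c$, it is $o(|x|^2)$, and $\Delta Z=x\omega$. By Liouville's theorem,
$$Z=Ax+b-G*(y\omega)$$
for a constant matrix $A$ and a constant vector $b$. Integrate this against $\omega$. Since $G*\omega=c_0$ on $\partial\Omega$, we have $\int G*(y\omega)\,d\omega=c_0\int y\,d\omega=0$, and so $b=0$.

Next, let $|x|\to\infty$ in
$$\partial_jZ_i-\partial_iZ_j=x_i\partial_jh-x_j\partial_ih,\qquad\operatorname{div}Z=(n-2)h+x\cdot\nabla h.$$
We find that $A$ is symmetric, with trace $n-2$ if $n\ge3$ and trace $1$ if $n=2$. After a rotation, $A=\operatorname{diag}(t_1,\dots,t_n)$, and then
$$G*(y_i\omega)(x)=t_ix_i,\qquad x\in\partial\Omega.$$
This gives $t_i\int y_i^2\,d\omega=\int_\rn|\nabla G*(y_i\omega)|^2\,dx>0$, so $t_i>0$. For $n=2$ the trace shows that $t_i<1$. For $n\ge3$, take $x\in\partial\Omega$ with $x_i$ maximal. Then $x_i>0$ and $t_ix_i<x_i\,G*\omega(x)=x_i$, so again $t_i<1$.

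{\bf Step 2.} By Lemma \ref{choose} there is an ellipsoid $E$ with $t_i(E)=t_i$. Replace it by its smallest dilate containing $\Omega^c$, and choose $x^*\in\partial E\cap\Omega^c$. Let $\nu$ be the outer unit normal of $E$ at $x^*$. The affine function $a(x):=\nu\cdot(x^*-x)$ is positive on $E\setminus\{x^*\}$. With $\omega_E:=\Delta h_E$, define
$$W:=a\,(h-h_E)+2\nu\cdot\nabla(v-v_1),\qquad\text{so that}\qquad\Delta W=a\omega-a\omega_E.$$
Thus $W$ is continuous, zero on $\Omega^c$, superharmonic in $\Omega$, and harmonic off $E$. By Step 1 and \eqref{ZE},
$$W=(\nu\cdot x^*)(h-h_E)+O(|x|^{1-n})\qquad\text{as }|x|\to\infty.$$
So $W$ tends to zero at infinity if $n\ge3$, and is bounded if $n=2$. In both cases the minimum principle, applied to $W+\varepsilon h$, shows that $W\ge0$.

At $x^*$, the functions $a$, $h$, $h_E$ and the first and second derivatives of $v$ and $v_1$ all vanish. Therefore $W(x)=O(|x-x^*|^{1+\alpha})$ for some $\alpha>0$. By Hopf's lemma in $\rn\setminus E$, $W$ vanishes identically there. Since $\Omega$ is connected, the strong minimum principle gives $W=0$ in $\Omega$. Hence $a\omega_E=0$ in $\Omega$, which means that $\Omega$ does not meet $\partial E$. Being connected and unbounded, $\Omega$ does not meet $E$. Thus $\Omega^c=E$.\hfill$\square$

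\section{Equivalence of Sobolev norms}\label{s6}

We now prove Theorem \ref{main-lip}. By Theorem \ref{main-riesz}(i), only the bound $\|D^sf\|_p\ls\|L^{s/2}f\|_p$ is in question. By \eqref{shift}, it is trivial for $\sigma=0$, and it holds at order $s$ whenever it holds at order $\sigma$.

\subsection{Orders above $1+1/p$}

\begin{proof}[Proof of Theorem \ref{main-lip}(i)]
Let $1+1/p<\sigma<2$ and $b:=2-\sigma$, so that $0<b<1/p'$. We first check the Hardy inequality
\begin{equation}\label{low}
\|\varphi/d^b\|_{p'}\ls\|D^b\varphi\|_{p'},\qquad\varphi\in\mathcal S(\rn),
\end{equation}
which in its local form goes back to Strichartz \cite{St67}. For $b<e<1$ we have $\int_{B(x,r)}d^{-e}\ls r^n(r+d(x))^{-e}$ for all $x$ and $r$. Summing over dyadic $r$ gives
$$\int_\rn|x-y|^{b-n}d(y)^{-e}\,dy\ls d(x)^{b-e}.$$
Choose $\beta$ with $b/p<\beta<\min\{1/p,(1-b)/p'\}$, which is possible since $b<1/p'$. The last estimate, with $e=\beta p$ and with $e=b+\beta p'$, is Schur's test on $L^{p'}$ for the kernel $d(x)^{-b}|x-y|^{b-n}$ with the test function $d^{-\beta}$. This proves \eqref{low}.

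By Lemma \ref{difference}(i), the maximal theorem and \eqref{low},
$$\big\|T_b|\varphi|\big\|_{L^{p'}(\Omega)}\ls\|\varphi/d^b\|_{p'}\ls\|D^b\varphi\|_{p'}.$$
Hence the truncated integrals \eqref{bochner} of order $b$ for $\one_\Omega\varphi$ converge in $L^{p'}(\Omega)$ to $D^b\varphi+T_b\varphi$. For $f\in C_c^\infty(\Omega)$ and $g:=L^{\sigma/2}f$, we obtain
$$\int_\rn D^\sigma f\,D^b\varphi=\int_\Omega(Lf)\,\varphi=\int_\Omega(L^{b/2}g)\,\varphi=\int_\Omega g\,(D^b\varphi+T_b\varphi).$$
The right-hand side is at most $C\|g\|_p\|D^b\varphi\|_{p'}$ in absolute value. As $D^b\mathcal S(\rn)$ is dense in $L^{p'}(\rn)$, it follows that $\|D^\sigma f\|_p\ls\|g\|_p$.
\end{proof}

\subsection{Critical orders}

\begin{proof}[Proof of Theorem \ref{main-lip}(ii)]
{\bf Case 1: $\sigma=1+1/p$.} Suppose that \eqref{equiv} holds. Dilating about a point where the boundary graph is differentiable, and rotating, we get domains $\Omega_j$ which satisfy \eqref{equiv} with the same constant and converge to $\mathbb H:=\{x_n>0\}$. More precisely, for all $R,\delta>0$ and all large $j$,
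$$\{x_n>\delta\}\cap B(0,R)\subset\Omega_j\subset\{x_n>-\delta\}\cup\{|x|>R\}.$$
By domain monotonicity, $p_{\Omega_j}(t,x,y)\to p_{\mathbb H}(t,x,y)$ for $y\in\mathbb H$ and $x_n\ne0$.

Fix $u\in C_c^\infty(\mathbb H)$. For some $\delta>0$, all large $j$ and all $y$ in the support of $u$, we have $p-p_{\Omega_j}\le p-p_{B(y,\delta)}$. By Lemma \ref{difference}(i) for the ball and dominated convergence, $T^{\Omega_j}_\sigma u\to T^{\mathbb H}_\sigma u$ in $L^p(\rn)$. By \eqref{bochner}, this says that $(-\Delta_{\Omega_j})^{\sigma/2}u\to(-\Delta_{\mathbb H})^{\sigma/2}u$. Taking $u=\Delta^kf$, we conclude that \eqref{equiv} holds on $\mathbb H$.

Let $\chi\in C_c^\infty(\rn)$ be even in $x_n$ and equal to $1$ on $[-1,1]^n$. Let $\zeta\in C_c^\infty((-1,1))$ be even and equal to $1$ near $0$. Put
$$F_\varepsilon:=x_n^{2k+1}\chi(x)\,[1-\zeta(x_n/\varepsilon)],\qquad f_\varepsilon:=F_\varepsilon\one_{\mathbb H}\in C_c^\infty(\mathbb H).$$
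Since $F_\varepsilon$ is odd in $x_n$, $(-\Delta_{\mathbb H})^{s/2}f_\varepsilon$ is the restriction of $D^sF_\varepsilon$ to $\mathbb H$. The derivatives of order $m$ of $x_n^{2k+1}\chi\,\zeta(x_n/\varepsilon)$ have $L^p$ norm $O(\varepsilon^{s-m})$. By interpolation, $\|D^sF_\varepsilon\|_p\ls1$.

On the other hand, $\Delta^kf_\varepsilon=(2k+1)!\,x_n$ on $(-1,1)^{n-1}\times(\varepsilon,1)$. The proof of \eqref{pointwise} also applies to $\mathbb H$, and it gives
$$\|D^sf_\varepsilon\|_p^p\gtrsim\int_\varepsilon^1x_n^{(1-\sigma)p}\,dx_n=\log(1/\varepsilon).$$
This is a contradiction for small $\varepsilon$.

{\bf Case 2: $s=s_\Omega(p)$.} For $0<t<2$, consider the complex interpolation spaces
$$X_t:=[L^p(\Omega),H_0^{2,p}(\Omega)]_{t/2},\qquad Y_t:=[L^p(\Omega),\Dom(L)]_{t/2}.$$
If $\mathcal E$ is Stein's extension operator for $U$, then $f\mapsto f-\mathcal E(f|_U)$ projects $L^p(\rn)$ onto $L^p(\Omega)$ and $H^{2,p}(\rn)$ onto $H_0^{2,p}(\Omega)$. Hence $X_t=H_0^{t,p}(\Omega)$. Since $1+L$ has bounded imaginary powers \cite{SW01}, $Y_t=\Dom(L^{t/2})$.

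Suppose that \eqref{equiv} holds. Then the inclusion $X_s\to Y_s$ is bounded below. By \v Sne\u\i berg's theorem (see \cite[Theorem A.1]{ABES19}), the inclusions $X_t\to Y_t$ are bounded below, with one constant, for all $t$ near $s$. For $t<s$ they are onto, by Theorem \ref{main-riesz}(ii). So for $f\in\Dom(L)$ and $t<s$ close to $s$,
$$\|f\|_{H^{t,p}}\le C\|f\|_{Y_t}\le C\|f\|_p^{1-t/2}\|(1+L)f\|_p^{t/2},$$
with $C$ independent of $t$. Letting $t\uparrow s$, we get the same estimate for $t=s$. Applied to the functions in \eqref{test}, this estimate and Proposition \ref{hardy-free} give $(RH_{s,p})$. This contradicts Lemma \ref{open}.
\end{proof}

\subsection{Orders below the critical exponent}

\begin{proof}[Proof of Theorem \ref{main-lip}(iii)]
If $(\sigma,p)$ is admissible, apply Theorem \ref{main-riesz}. Assume that it is not. If $k=0$, or if $\Omega^c$ is an ellipsoid, then \eqref{equiv} fails by Lemma \ref{counter} and \eqref{vk}. It remains to show that if $k\ge1$ and \eqref{equiv} fails, then $\Omega^c$ is an ellipsoid.

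Below, $\gamma$, $\theta$ and $w_j$ refer to the order $\sigma$. We have $0\le\gamma<1$, and $\gamma>0$ if $n=2$. Hence $\theta<\kappa$.

{\bf Step 1.} We claim that, for some $c>0$ and all $u\in C_c^\infty(\Omega)$,
\begin{equation}\label{apriori}
\|D^\sigma u\|_p\ls\|L^{\sigma/2}u\|_p+\int_\Omega e^{-c|y|^2}|u(y)|\,dy.
\end{equation}
By Lemma \ref{difference} and Proposition \ref{hardy-free},
$$\|D^\sigma u\|_p\le\|L^{\sigma/2}u\|_p+C(\log R)^{\theta-\kappa}\|D^\sigma u\|_p+C\|u/\rho^\sigma\|_{L^p(\{0<\rho\le R\})}.$$
Fix $R$ so large that the middle term can be absorbed. In the last term, write $u=(u-e^{-L}u)+e^{-L}u$. By \eqref{inhom}, the first summand contributes at most $C\|L^{\sigma/2}u\|_p$. By \eqref{heat}, the second is bounded on $\{\rho\le R\}$ by $Ch\int e^{-c|y|^2}|u|\,dy$. Since $h/\rho^\sigma\in L^p(\{0<\rho\le R\})$, \eqref{apriori} follows.

{\bf Step 2.} Take $f_j\in C_c^\infty(\Omega)$ with $\|D^sf_j\|_p=1$ and $\|L^{s/2}f_j\|_p\to0$. Put $V_j:=\Delta^{k-1}f_j$ and $u_j:=\Delta V_j$. The boundedness of the Euclidean Riesz transforms and Proposition \ref{hardy-free} give $\|\nabla^2V_j/w_1\|_p\ls1$. As $V_j=0$ on $U$, the Poincar\'e inequality shows that $(V_j)$ is bounded in $W^{2,p}_{\rm loc}(\rn)$. Along a subsequence it converges weakly to a function $v$ with
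$$v=0\ \text{ on }\Omega^c,\qquad\nabla^2v/w_1\in L^p(\Omega).$$
Moreover, $u_j/w_1\to u/w_1$ weakly in $L^p(\Omega)$, where $u:=\Delta v$.

Fix $t>0$. By the Gaussian bound, $e^{-tL}u_j\to e^{-tL}u$ pointwise, with a polynomial majorant independent of $j$. Also
$$\|u_j-e^{-tL}u_j\|_p\ls t^{\sigma/2}\|L^{\sigma/2}u_j\|_p\to0.$$
Therefore $u=e^{-tL}u$ for every $t>0$, and $u_j\to u$ in $L^1(e^{-c|y|^2}dy)$. By \eqref{apriori}, $u\ne0$.

{\bf Step 3.} The identity $u=e^{-tL}u$ shows that $u$ is harmonic in $\Omega$. By \eqref{heat} it also gives $|u|\ls h$ near $\partial\Omega$, so $u$ vanishes continuously there. The function $\nabla^2v$ is biharmonic in $\Omega$. Interior estimates and $\nabla^2v/w_1\in L^p(\Omega)$ give, for large $x$,
$$|\nabla^2v(x)|\ls|x|^\gamma\log|x|=o(|x|).$$
Hence $u=c_1h$ with $c_1\ne0$, and $\nabla v=o(|x|^2)$. Thus $v/c_1$ satisfies the conditions of Theorem \ref{ellipsoid}, and $\Omega^c$ is a solid ellipsoid.
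\end{proof}

\end{document}
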